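\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ass}{\operatorname{Ass}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\head}[1]{\vspace{.3in}\noindent{\bf #1}\vspace{.15in}}
\newcommand{\stat}[1]{\vspace{.15in}\noindent{\bf #1}}
\newcommand{\pf}{\vspace{.1in}\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\vspace{.15in}}

\begin{document}
\title{\bf Associated primes of local cohomology modules of semistable rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
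\noindent Let $V$ be a discrete valuation ring of mixed characteristic and let $R$ be a semistable, or more generally a toroidal, $V$-algebra of finite type. We prove that every local cohomology module $\H^i_\fa(R)$ has finitely many associated primes. Thus Lyubeznik's conjecture, which is false for general ramified regular rings, holds for semistable arithmetic schemes of any dimension.

Now let $R$ be smooth over an arbitrary Noetherian local ring $(A,\fm)$. If $\dim A\le2$, we prove that $\H^i_\fa(R)$ has finite Bass numbers and finitely many associated primes over $\fm$. For $\dim A=4$ we construct an example with infinitely many associated primes over $\fm$. This answers a question of Hochster in the negative.
\end{abstract}

\head{1. Introduction}

Let $\fa$ be an ideal of a Noetherian ring $R$. The modules $\H^i_\fa(R)$ are seldom finitely generated, and Huneke [{\bf Hu}] asked which weaker finiteness properties they have. They may have infinitely many associated primes, cf. [{\bf S}], [{\bf K}], [{\bf SS}], and even infinitely many minimal ones [{\bf BM}]. Over a general ring, therefore, one can only hope for results in special degrees. For instance, Dibaei and Yassemi [{\bf DY}] proved that the first of these modules which is not $\fa$-cofinite has finitely many associated primes. Much more was expected of regular rings, cf. [{\bf Hu}] and [{\bf L1}].

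\stat{Conjecture.} Let $R$ be regular. Then, for all $\fa$ and $i$,

(1) the set $\Ass_R\H^i_\fa(R)$ is finite;

(2) the Bass numbers of $\H^i_\fa(R)$ are finite.

\vspace{.1in}

Both statements hold for regular local rings which contain a field or are unramified, cf. [{\bf HS}], [{\bf L1}], [{\bf L2}]. Bhatt, Blickle, Lyubeznik, Singh and Zhang [{\bf BBLSZ}] proved (1) for smooth algebras over $\mathbb Z$ or over a discrete valuation ring of mixed characteristic; see also [{\bf Mu}]. Recently Ma [{\bf Ma}] disproved both statements, with regular rings of the form $\mathbb Z_2[x_1,\dots,x_n]/(2+f)$ and their completions. The problem is now to decide which kinds of ramification are harmless. There are results on the primes not containing the residue characteristic [{\bf N1}] and on special ideals [{\bf Bh}]. As far as we know, no result for all ideals and in all dimensions goes beyond rings that are smooth, or formally smooth, over a discrete valuation ring.

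Let $(V,\pi V)$ be such a valuation ring. A $V$-algebra of finite type is {\it semistable} if, locally for the \'etale topology, it is smooth over a ring
$$V[x_1,\dots,x_r]/(x_1\cdots x_r-\pi).$$
These are the standard regular models of bad reduction: by de Jong [{\bf dJ}], every variety over a $p$-adic field acquires one after an alteration and a finite extension of the field. The main result, proved in section 2, is the following.

\vspace{.1in}

{\it If $R$ is semistable over $V$, then $\Ass_R\H^i_\fa(R)$ is finite for all $\fa$ and $i$.}

\vspace{.1in}

\noindent The theorem also allows multiplicities and toric singularities, and it has a global form over the integers of a number field.

We begin as in [{\bf BBLSZ}], by presenting a torsion submodule of $\H^i_\fa(R)$ as a quotient of local cohomology in characteristic $p$. In the smooth case this is a quotient of $D$-modules, and it has finite length. In the semistable case only the logarithmic operators lift to $R$. Over these, even a polynomial ring has infinite length. We show that nevertheless only finitely many primes are associated to all the logarithmic quotients together. The proof combines a degree bound under Frobenius, of the kind used in [{\bf BMS}], with a count in the spirit of Bernstein's inequality, cf. [{\bf B}], [{\bf L3}].

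In sections 3 and 4 we allow arbitrary singularities in the base. The following question of Hochster is studied in [{\bf N3}].

\stat{Question.} Let $(A,\fm)$ be a local ring and $R$ a flat $A$-algebra with regular closed fibre. Do only finitely many associated primes of $\H^i_\fa(R)$ contain $\fm$?

\vspace{.1in}

N\'u\~nez-Betancourt [{\bf N2}], [{\bf N3}] gave a positive answer for polynomial and power series rings when $\dim A/(\fa\cap A)\le1$. Robbins [{\bf R1}] treated normal isolated singularities of dimension two and three in characteristic zero. In section 3 we give a positive answer, together with finiteness of the Bass numbers, for all smooth algebras over any $A$ of dimension at most two. So (1) and (2) hold for smooth algebras over a two-dimensional regular local ring of mixed characteristic, however ramified. In section 4 we show that the answer is negative in general, already for $R=A[t]$ with $A$ a normal isolated singularity of dimension four.

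\head{2. Associated primes of semistable rings}

We write $\mu^j(\fp,M)$ for the Bass numbers of $M$. Thus $\fp\in\Ass M$ if and only if $\mu^0(\fp,M)\ne0$. We first record two standard reductions.

\stat{Lemma 2.1} (a) Let $R\to R'$ be a map of Noetherian rings which is faithfully flat, or split as a map of $R$-modules. Then every associated prime of $\H^i_\fa(R)$ is the contraction of an associated prime of $\H^i_{\fa R'}(R')$.

(b) Let $R=P/J$ be smooth over a Noetherian ring $A$, where $P$ is a polynomial ring over $A$ and $J/J^2$ has constant rank $c$. Let $\fb$ and $\mathfrak P$ be the preimages in $P$ of an ideal $\fa$ and a prime $\fp$. Then
$$\mu^j(\fp,\H^i_\fa(R))=\mu^j(\mathfrak P,\H^{i+c}_\fb(P))\quad\mbox{for all }j.$$

\pf (a) The map $\H^i_\fa(R)\to\H^i_{\fa R'}(R')$ is injective. Since $R'$ is Noetherian, every associated prime over $R$ of an $R'$-module is the contraction of an associated prime over $R'$.

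(b) After inverting an element outside $\mathfrak P$, the ideal $J$ is generated by a regular sequence $t=t_1,\dots,t_c$. By smoothness the $J$-adic completion of $P$ is $R[[t]]$. Hence
$$\H^{i+c}_\fb(P)\cong\H^i_\fa(R)\otimes_{\mathbb Z}\H^c_{(t)}(\mathbb Z[t]).$$
The Koszul complex on $t$ gives $\mathrm{RHom}_P(R,\H^{i+c}_\fb(P))\cong\H^i_\fa(R)$. Now localize and apply $\mathrm{RHom}_{R_\fp}(\kappa(\fp),-)$.\epf

The core of the proof takes place in characteristic $p$. Until the end of Proposition 2.5, let $k$ be a perfect field of characteristic $p>0$, let
$$S=k[x_1,\dots,x_s,y_1,\dots,y_m],$$
and let $f\in S$ be a non-zero polynomial of degree $d$. Write $\partial^{[\alpha]}=\frac1{\alpha!}\partial^\alpha/\partial y^\alpha$ for the divided power derivatives in $y$. Put $\theta_j=x_j\,\partial/\partial x_j$, so that $\binom{\theta_j}{a}$ multiplies $x^wy^v$ by $\binom{w_j}{a}$. These are differential operators, so they act on $S_f$.

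\stat{Definition 2.2} An $S$-submodule of $S_f$ is {\it stable} if it is preserved by all $\partial^{[\alpha]}$ and all $\binom{\theta_j}{a}$. We let $\Sigma$ be the union of the sets $\Ass_S(S_f/N)$, where $N$ runs over the stable submodules.

\vspace{.1in}

Let $q$ be a power of $p$, and write $[0,q)=\{0,\dots,q-1\}$. Then
$$S_f=\bigoplus_{u\in[0,q)^s,\ v\in[0,q)^m}x^uy^v\,(S_f)^q,$$
where $(S_f)^q$ is the subring of $q$-th powers. The operators $\binom{\theta_j}{a}$ with $a<q$, and $\partial^{[\alpha]}$ with all $\alpha_j<q$, are linear over $(S_f)^q$. By Lucas' theorem the functions $\binom wa$, $a<q$, form a basis of the $\mathbb F_p$-valued functions on $\mathbb Z/q$. So the projection $e_u$ onto the summands with a given $u$ is a polynomial in the $\binom{\theta_j}{a}$. In particular $e_u$ preserves stable submodules and commutes with $k[y]$. Recall also that $k[y]$ and the $\partial^{[\alpha]}$ with all $\alpha_j<q$ generate the full endomorphism ring of $k[y]$ over $k[y_1^q,\dots,y_m^q]$.

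The next lemma shows that all primes of $\Sigma$ are detected in a single finite-dimensional vector space, namely
$$F=\{h/f\mid h\in S,\ \deg h\le d+1\}.$$

\stat{Lemma 2.3} Every $\fp\in\Sigma$ has the form $(N:_Sg)$, with $N$ stable and $g\in F$.

\pf Write $\fp=(N:_Sg)$ with $N$ stable and $g\in S_f$. For $q$ large we have $g=h/f^q$ with $\deg h\le q(d+1)$. Hence
$$g=\sum_{u,v}x^uy^vg_{u,v}^q\quad\mbox{with }g_{u,v}\in F.$$
Put $N_u=\{z\in S_f\mid x^uz^q\in N\}$. This is an $S$-submodule. It is stable, because
$$\partial^{[q\alpha]}(x^uz^q)=x^u(\partial^{[\alpha]}z)^q,\qquad
\tbinom{\theta_j}{qa}(x^uz^q)=x^u\left(\tbinom{\theta_j}{a}z\right)^q.$$
These identities follow from Lucas' theorem when $z\in S$. They extend to $S_f$ since the operators involved commute with high $p$-power powers of $f$.

The projections $e_u$ and the matrix units for the basis $\{y^v\}$ preserve $N$. Therefore $\sum x^uy^vz_{u,v}^q$ belongs to $N$ if and only if $z_{u,v}\in N_u$ for all $u,v$. For $z\in S$ we obtain
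$$z\in\fp\iff z^qg\in N\iff zg_{u,v}\in N_u\mbox{ for all }u,v.$$
So the prime $\fp$ is the finite intersection of the ideals $(N_u:_Sg_{u,v})$, and it equals one of them.\epf

We also need to know that derivatives normal to the support of an element are independent. Let $D_k$ be the ring generated by $k[y]$ and the $\partial^{[\alpha]}$.

\stat{Lemma 2.4} Let $z$ be an element of a $D_k$-module whose annihilator in $k[y]$ is a prime $\fq$. Assume that $y_1,\dots,y_\delta$ is a separating transcendence basis of $\kappa(\fq)$ over $k$. Suppose that
$$\sum_\alpha\partial^{[\alpha]}(c_\alpha z)=0,$$
where $c_\alpha\in k[y]$ and the sum is over finitely many $\alpha$ with $\alpha_1=\dots=\alpha_\delta=0$. Then $c_\alpha\in\fq$ for all $\alpha$.

\pf For $j>\delta$, separability gives $t_j\in\fq\cap k[y_1,\dots,y_\delta,y_j]$ with $t_j'=\partial t_j/\partial y_j\notin\fq$. Discard the terms with $c_\alpha\in\fq$, which are zero. If some terms remain, choose among them an index $\gamma$ with $|\gamma|$ maximal, and put $\varphi=\prod_{j>\delta}t_j^{\gamma_j}$. In $D_k$ we have
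$$\varphi\,\partial^{[\alpha]}=\sum_{\beta\le\alpha}(-1)^{|\beta|}\,\partial^{[\alpha-\beta]}\circ(\partial^{[\beta]}\varphi).$$
For the $\beta$ that occur, $\partial^{[\beta]}\varphi\in\fq$ unless $\beta\ge\gamma$. The conditions $\gamma\le\beta\le\alpha$ and $|\alpha|\le|\gamma|$ force $\alpha=\beta=\gamma$. Moreover $\partial^{[\gamma]}\varphi\equiv\prod(t_j')^{\gamma_j}$ modulo $\fq$. So multiplying the given relation by $\varphi$ yields $\prod(t_j')^{\gamma_j}c_\gamma z=0$. This contradicts $c_\gamma\notin\fq$.\epf

We can now prove the finiteness statement on which the main theorem rests.

\stat{Proposition 2.5} The set $\Sigma$ is finite.

\pf {\it Step 1.} We show that the primes $\fp\cap k[y]$, for $\fp\in\Sigma$, are finite in number. Suppose not. By Lemma 2.3 there are stable submodules $N_n$ and elements $g_n\in F$, for $n\ge1$, such that the ideals $\fq_n=(N_n:_{k[y]}g_n)$ are distinct primes.

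Among the intersections of infinite subfamilies of the $\fq_n$, choose a maximal one $\fq$, and pass to the corresponding subfamily. Now every infinite subfamily has intersection $\fq$. The ideal $\fq$ is prime: if $ab\in\fq$, then $a$ or $b$ lies in infinitely many $\fq_n$. We may assume $\fq_n\ne\fq$ for all $n$.

As $k$ is perfect, each $\kappa(\fq_n)$ has a separating transcendence basis among the $y_j$. Passing to a subfamily and renumbering the variables, we may assume that it is $y_1,\dots,y_\delta$ for every $n$. Since $\dim k[y]/\fq>\delta$, some $\delta+1$ of the variables are algebraically independent modulo $\fq$. Let $C$ be the polynomial ring in these variables, so that $C\cap\fq=0$.

Fix a power $q$ of $p$ with
$$q>(d+2)^{s+m}\dim_kF.$$
Let $\bar g_n$ be the class of $g_n$ in $S_f/N_n$. We have $\bar g_n=\sum_ue_u\bar g_n$, and the $e_u$ commute with $k[y]$. So $\fq_n$ is the intersection of the annihilators in $k[y]$ of the elements $e_u\bar g_n$, and hence is one of them. There are finitely many $u$. We may therefore fix $u$ and assume that $e_u\bar g_n$ has annihilator $\fq_n$ for all $n$.

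Let $W$ be the space of families $(c_\alpha)$, indexed by $\alpha\in\{0\}^\delta\times[0,q)^{m-\delta}$, in which $c_\alpha\in C$ has degree less than $q$ in each variable. Then
$$\dim_kW=q^{m-\delta}\,q^{\delta+1}=q^{m+1}.$$
To such a family attach the operator $T=\sum_\alpha\partial^{[\alpha]}\circ c_\alpha$. For $h/f\in F$ we have
$$Te_u(h/f)=\frac{Te_u(hf^{q-1})}{f^q},\qquad\deg(hf^{q-1})\le q(d+1).$$
Consider a monomial of the numerator $Te_u(hf^{q-1})$. Its exponent of $x_j$ is at most $q(d+1)$ and is congruent to $u_j$ modulo $q$, which leaves at most $d+2$ values. Its exponent of $y_j$ is less than $q(d+2)$. Thus the restrictions $Te_u|_F$ lie in a vector space of dimension at most
$$(d+2)^{s+m}q^m\dim_kF<q^{m+1}.$$
It follows that $Te_uF=0$ for some non-zero family $(c_\alpha)\in W$. In particular $T(e_u\bar g_n)=0$ for every $n$. By Lemma 2.4, each $c_\alpha$ lies in every $\fq_n$. So $c_\alpha\in C\cap\fq=0$, a contradiction.

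{\it Step 2.} We use induction on $s$, for all $m$ at once. A prime containing $x_1,\dots,x_s$ is determined by its contraction to $k[y]$. By Step 1, $\Sigma$ has finitely many such members. This settles the case $s=0$.

Let $\fp\in\Ass(S_f/N)$, with $N$ stable and $x_j\notin\fp$. Then $\fp$ is associated to $S_f/N'$, where $N'=\bigcup_c(N:_{S_f}x_j^c)$. We have $x_j^c\binom{\theta_j}{a}=\binom{\theta_j-c}{a}x_j^c$, and $\binom{\theta_j-c}{a}$ is an integral combination of the $\binom{\theta_j}{b}$. The other operators in Definition 2.2 commute with $x_j$. So $N'$ is stable. Now $\binom{\theta_j}{a}$ is $x_j^a$ times the $a$-th divided power derivative in $x_j$, and $x_j$ is a non-zerodivisor on $S_f/N'$. Hence $N'$ is also preserved by these derivatives. In other words, $N'$ is stable when $x_j$ is counted among the variables $y$. By induction only finitely many such $\fp$ occur.\epf

From now on in this section, $(V,\pi V)$ is a discrete valuation ring of mixed characteristic.

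\stat{Definition 2.6} A $V$-algebra $R$ of finite type is {\it toroidal} if it has a faithfully flat \'etale extension $R\to R_1\times\dots\times R_l$ in which each $R_j$ is smooth over a ring
$$V[Q]/(\chi^a-\pi).$$
Here $Q$ is a positive normal affine semigroup and $\chi^a$ is the monomial of a non-zero element $a\in Q$; both may depend on $j$.

\vspace{.1in}

The semistable algebras are obtained from $Q=\mathbb N^r$ and $a=(1,\dots,1)$. The regular rings $V[x]/(x_1^{b_1}\cdots x_r^{b_r}-\pi)$ are toroidal for all $b_j\ge1$. The following is our main result.

\stat{Theorem 2.7} Let $R$ be a toroidal $V$-algebra, for example a semistable one. Then $\Ass_R\H^i_\fa(R)$ is finite for every ideal $\fa$ and every $i$.

\pf By Lemma 2.1 we may assume that $R$ is a polynomial ring over $V[Q]/(\chi^a-\pi)$. The semigroup $Q$ is isomorphic to the intersection of some $\mathbb N^n$ with a subgroup of $\mathbb Z^n$, cf. [{\bf BH}; section 6.1]. So $V[Q]$ is a direct summand of a polynomial ring over $V$, and $\chi^a$ becomes a monomial there. By Lemma 2.1(a) we may assume
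$$R=V[x_1,\dots,x_r,y_1,\dots,y_m]/(x_1^{b_1}\cdots x_r^{b_r}-\pi),\qquad b_j\ge1.$$
Put $b=b_1\cdots b_r$. The substitution $x_j=z_j^{b/b_j}$ gives a finite free extension of $R$, namely $V'[z,y]/(z_1\cdots z_r-\pi')$, where $V'=V[\pi']/(\pi'^{\,b}-\pi)$ is a discrete valuation ring with uniformizer $\pi'$. Next, $V'$ has a faithfully flat extension which is a discrete valuation ring with the same uniformizer and perfect residue field [{\bf G}; $0_{\rm III}$, 10.3.1]. We have thus reduced to the case
$$R=V[x_1,\dots,x_r,y_1,\dots,y_m]/(x_1\cdots x_r-\pi),\qquad k=V/\pi V\mbox{ perfect}.$$

The ring $R[1/\pi]$ is regular and finitely generated over a field of characteristic zero. By [{\bf L1}; Remark 3.7(i)], only finitely many associated primes of $\H^i_\fa(R)$ do not contain $\pi$. Each of the others contains some $x_j$. By symmetry it suffices to show that $(0:_{\H^i_\fa(R)}x_1)$ has finitely many associated primes.

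Put $S=R/x_1R=k[x_2,\dots,x_r,y]$. The exact sequence $0\to R\stackrel{x_1}{\longrightarrow}R\to S\to0$ identifies this module with the cokernel of
$$\rho:\H^{i-1}_\fa(R)\longrightarrow\H^{i-1}_\fa(S).$$
Consider on $V[x,y]$ the differential operators
$$\partial^{[\alpha]}\qquad\mbox{and}\qquad\binom{\theta_j-\theta_1}{a}\quad(2\le j\le r,\ a\ge0).$$
They commute with multiplication by $x_1\cdots x_r-\pi$, so they induce differential operators on $R$. These preserve $x_1R$, and on $S$ they induce $\partial^{[\alpha]}$ and $\binom{\theta_j}{a}$. Differential operators extend uniquely to localizations. Hence they act on the \v Cech complexes of $R$ and $S$ on a set of generators of $\fa$, compatibly with the map $R\to S$.

Let $L$ be the term of degree $i-1$ in the \v Cech complex of $S$. Let $N\subseteq L$ consist of the cocycles whose classes lie in the image of $\rho$. Then $N$ is an $S$-submodule preserved by all $\partial^{[\alpha]}$ and $\binom{\theta_j}{a}$, and the cokernel of $\rho$ is a submodule of $L/N$. Now $L$ is a finite direct sum of modules $S_f$. Filtering $L$ by partial sums, we get a finite filtration of $L/N$ whose factors are quotients of modules $S_f$ by stable submodules. By Proposition 2.5 the set $\Ass_S(L/N)$ is finite.\epf

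For smooth algebras the next result is due to Bhatt, Blickle, Lyubeznik, Singh and Zhang.

\stat{Corollary 2.8} Let $\cO$ be the ring of integers of a number field. Let $R$ be a finitely generated $\cO$-algebra such that $R\otimes_\cO\cO_\fq$ is semistable over $\cO_\fq$ for every maximal ideal $\fq$. Then every module $\H^i_\fa(R)$ has finitely many associated primes.

\pf The generic fibre of $R$ is smooth, so $R[1/n]$ is smooth over $\cO$ for some integer $n\ge1$. By [{\bf BBLSZ}; Theorem 4.3], only finitely many associated primes do not contain $n$. The others lie over finitely many maximal ideals $\fq$, and Theorem 2.7 applies to each $R\otimes_\cO\cO_\fq$.\epf

\head{3. Finiteness of Bass numbers}

For a ring $A$, let $D_A$ be the ring generated by $A[y]=A[y_1,\dots,y_m]$ and the operators $\partial^{[\alpha]}$. Let $k$ be any field. A $D_k$-module is {\it holonomic} if it is the union of an ascending chain of subspaces $F_j$ such that
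$$y^\beta\partial^{[\alpha]}F_j\subseteq F_{j+|\alpha|+|\beta|}\qquad\mbox{and}\qquad\dim_kF_j\le C(j+1)^m$$
for some constant $C$. In every characteristic, holonomic modules have finite length, and their subquotients and their localizations at an element are holonomic, cf. [{\bf B}] and [{\bf L3}].

We use two consequences for a holonomic module $E$. First, $\Ass_{k[y]}E$ is finite, since a simple $D_k$-module has just one associated prime. Second, the spaces $\Ext^a_{k[y]}(k[y]/(y),E)$ are finite-dimensional. Indeed, each $\H^a_{(y)}(E)$ has finite length, so by Kashiwara's equivalence it is a finite direct sum of copies of the injective module $\H^m_{(y)}(k[y])$.

\stat{Lemma 3.1} Let $(B,\fm,k)$ be a Noetherian local ring with $\dim B\le1$, and let $f\in B[y]$. Then every $D_B$-subquotient of $B[y]_f$ which is killed by $\fm$ is holonomic.

\pf Choose $t\in\fm$ such that $\lambda=\ell(B/tB)$ is finite. The function $\ell(L/tL)-\ell(0:_Lt)$ is additive and non-negative on finite $B$-modules. So for a submodule $L\subseteq B^n$ we have
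$$\ell(L/tL)\le\ell(0:_Lt)+n\lambda-\ell(0:_{B^n}t)\le n\lambda.$$
Hence any subquotient of $B^n$ killed by $\fm$ has dimension at most $n\lambda$ over $k$.

Let $d=\deg f$, and put $F_j=\{h/f^j\mid\deg h\le j(d+1)\}$. These $B$-modules form an ascending chain with union $B[y]_f$, and $y^\beta\partial^{[\alpha]}F_j\subseteq F_{j+|\alpha|+|\beta|}$. Also $F_j$ is generated by $(j(d+1)+1)^m$ elements. If $N'/N''$ is a subquotient killed by $\fm$, the image of $N'\cap F_j$ in it therefore has dimension at most $\lambda(j(d+1)+1)^m$.\epf

One more dimension can be gained by cutting with a parameter. Melkersson [{\bf Me}] uses the same device for cofinite modules over two-dimensional rings.

\stat{Theorem 3.2} Let $A$ be a Noetherian ring with $\dim A\le2$, let $R$ be a smooth $A$-algebra, and let $\fa$ be an ideal of $R$. Then all Bass numbers of $\H^i_\fa(R)$ are finite, and only finitely many of its associated primes lie over any given prime of $A$.

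\pf We may assume that $(A,\fm,k)$ is local and consider only primes over $\fm$. By Lemma 2.1(b) we may take $R=A[y]$. Put $H^i=\H^i_\fa(R)$. Choose $x\in\fm$ such that $B=A/xA$ has dimension at most one. Let $\cS$ be the class of $D_A$-modules having a finite filtration whose factors are subquotients of modules $B[y]_f$. It is closed under subquotients and extensions.

Let $K$ be the Koszul complex of $A$ on $x$, and let $C$ be the \v Cech complex of $R$ on generators of $\fa$. The homology modules of $K$ are finite $B$-modules, and the terms of $C$ are flat over $A$. So the cohomology of $K\otimes_AC$ lies in $\cS$. Each of its cohomology modules is an extension of some $(0:_{H^{i+1}}x)$ by $H^i/xH^i$. Hence the homology of $K\otimes_AH^i$ lies in $\cS$ for every $i$.

Let $G$ be a resolution of $k$ by finite free $A$-modules. It follows that the cohomology of
$$\Hom_A(G,K\otimes_AH^i)\cong K\otimes_A\Hom_A(G,H^i)$$
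lies in $\cS$. Since $x$ kills $E^j=\Ext^j_A(k,H^i)$, each $E^j$ is a submodule of one of these cohomology modules. Thus $E^j\in\cS$. By Lemma 3.1, $E^j$ has a finite filtration with holonomic factors.

The associated primes of $H^i$ over $\fm$ are those of $E^0$, so they are finite in number. For the prime $\fp=(\fm,y)$, the spectral sequence
$$\Ext^a_{k[y]}(k,E^j)\Longrightarrow\Ext^{a+j}_R(R/\fp,H^i)$$
shows that the Bass numbers at $\fp$ are finite.

Finally let $\fp$ be any prime over $\fm$. Choose a flat Noetherian local $A$-algebra $A'$ with maximal ideal $\fm A'$ and residue field $\kappa(\fp)$, cf. [{\bf G}; $0_{\rm III}$, 10.3.1]. Then $\dim A'\le2$. There is a prime $\fp'=(\fm,y_1-a_1,\dots,y_m-a_m)$ of $R'=A'[y]$ lying over $\fp$. After a translation, the case just treated applies to $\fp'$. If $t$ is the depth of $R'_{\fp'}/\fp R'_{\fp'}$, the flat base change formula of [{\bf FT}] gives
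$$\mu^j(\fp,H^i)\le\mu^{j+t}(\fp',H^i\otimes_RR')<\infty.$$
This completes the proof.\epf

\stat{Corollary 3.3} Let $A$ be a regular local ring of mixed characteristic $(0,p)$ with $\dim A\le2$, and let $R$ be a smooth $A$-algebra. Then every $\H^i_\fa(R)$ has finite Bass numbers and finitely many associated primes.

\pf The Bass numbers are finite by Theorem 3.2. For the associated primes we may complete $A$, by Lemma 2.1(a). Only finitely many primes of $A$ contain $p$, and Theorem 3.2 deals with the associated primes over them. The ring $R[1/p]$ is an excellent regular $\mathbb Q$-algebra of finite dimension, and the local cohomology modules of such rings have finitely many associated primes by [{\bf Mu}].\epf

\stat{Remark 3.4} Corollary 3.3 applies to the local ring at the origin of
$$\mathbb Z_p[x_1,\dots,x_n]/(p-f(x_1,x_2)),$$
for every $n$ and every polynomial $f$ without constant term. Ma's example with infinite socle has $2=-(x_1x_3+x_2x_4)$. For singular $A$, the bound $\dim A\le2$ in the statement on Bass numbers is sharp: Hartshorne [{\bf Ha}] found an infinite socle with $R=A$ a hypersurface of dimension three.

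\head{4. An infinite set of associated primes}

Degree zero line bundles which become torsion in infinitely many fibres of a family are a familiar source of infinite sets of associated primes. To answer Hochster's question, we place the whole family inside one projective variety and let a new variable select the fibre.

\stat{Theorem 4.1} Let $k$ be an algebraically closed field. There are a standard graded normal domain $A$ over $k$, of dimension four and regular away from $\fm=A_+$, and a prime ideal $\fa\subset A[t]$ of height two, such that $\H^3_\fa(A[t])$ has infinitely many associated primes containing $\fm$.

\pf Let $E$ be an elliptic curve with origin $o$. Write $E\setminus\{o\}=\Spec B$, and choose a non-constant $x\in B$. On $Y=E\times E$ let $\cP=\cO(\mathrm{diagonal}-\{o\}\times E)$. Its restriction to $E\times\{e\}$ is $\cO_E(e-o)$. Let $X$ be the $\mathbb P^1$-bundle over $Y$ obtained by adding a section $Y_\infty$ to the total space of $\cP$. Put $Y^\circ=E\times\Spec B$, and embed it in $X\times\mathbb A^1$ by the zero section and the function $t=x$. The image $Z$ is closed, because $x$ has a pole at $o$. It is smooth and irreducible, of codimension two.

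Let $A$ be the homogeneous coordinate ring of a projectively normal embedding of $X$. Grade $R=A[t]$ by $\deg t=0$, and let $\fa$ be the homogeneous prime ideal of $Z$. Away from $\fm R$ the ideal $\fa$ is locally generated by two elements. So $H=\H^3_\fa(R)$ is $\fm$-torsion. Its component of degree zero is $\H^2(U,\cO)$, where $U=(X\times\mathbb A^1)\setminus Z$.

We have $Y_\infty\times\mathbb A^1\subseteq U$, and restriction from $X\times\mathbb A^1$ to $Y_\infty\times\mathbb A^1$ is an isomorphism on the cohomology of $\cO$. Therefore the maps $\H^j(X\times\mathbb A^1,\cO)\to\H^j(U,\cO)$ are split injections of $k[t]$-modules. By the long exact sequence with supports, $\H^3_Z(X\times\mathbb A^1,\cO)$ is a direct summand of $\H^2(U,\cO)$.

By excision we may compute this summand on the product of $\mathbb A^1$ with the total space of $\cP|_{Y^\circ}$. This scheme is affine over $Y^\circ$, with algebra $\bigoplus_{j\ge0}\cP^{-j}[t]$. Its only non-zero local cohomology sheaf along $Z$ is in degree two, and equals
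$$\bigoplus_{j\ge1}\cP^j\otimes_B\Delta,\qquad\mbox{where }\Delta=B[t]_{t-x}/B[t].$$
Since $\Delta$ is free over $B$, we get
$$\H^3_Z(X\times\mathbb A^1,\cO)\cong\bigoplus_{j\ge1}T_j\otimes_B\Delta,\qquad T_j=\H^1(Y^\circ,\cP^j).$$
The submodule $T_j\otimes(t-x)^{-1}$ is a copy of $T_j$ on which $t$ acts as $x$.

The $B$-module $T_j$ is finite. As top cohomology commutes with base change, its fibre at $e$ is $\H^1(E,\cO(je-jo))$. This is non-zero exactly when $e$ is a $j$-torsion point. So $T_j$ has finite length, and its support is the set of non-zero $j$-torsion points.

Thus, for each non-zero torsion point $e$, some non-zero element of $H$ is killed by $t-x(e)$. This element is also killed by a power of $\fm$. Hence the maximal ideal $(\fm,t-x(e))$ is associated to $H$. There are infinitely many torsion points, and $x$ has finite fibres.\epf

\stat{Corollary 4.2} Hochster's question has a negative answer for $A_\fm\to A_\fm[t]$, and also for the local homomorphism $A_\fm\to A_\fm[[s,t]]$.

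\pf The first assertion is immediate. For the second, replace $t$ by $t/s$ in $\fa$, extend this ideal to $A[s^{\pm1},t]$, and let $\fb$ be its contraction to $A[s,t]$. Inverting $s$ shows that the primes $(\fm,t-x(e)s)$ are associated to $\H^3_\fb(A[s,t])$. They extend to distinct primes of the flat $A[s,t]$-algebra $A_\fm[[s,t]]$, and so they remain associated there.\epf

\stat{Remark 4.3} As we recall it, the sequel [{\bf R2}] to [{\bf R1}] asserts finiteness of the associated primes for polynomial rings over normal isolated singularities of any dimension in characteristic zero. Theorem 4.1 is incompatible with such a statement.

\stat{Remark 4.4} We leave three matters open. The first is Hochster's question for $\dim A=3$. The second is finiteness of the Bass numbers of a semistable ring at a point where three or more branches of the special fibre meet; Theorem 3.2 covers two branches. The third is Theorem 2.7 for ideals of the complete ring $V[[x,y]]/(x_1\cdots x_r-\pi)$ which are not extended from the polynomial ring. Our proof uses degrees of polynomials and does not reach them.

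\vspace{.3in}

\begin{center}
{\large\bf References}
\end{center}

\begin{verse}

[B] V. V. Bavula, {\em Dimension, multiplicity, holonomic modules, and an analogue of the inequality of Bernstein for rings of differential operators in prime characteristic}, Represent. Theory {\bf 13} (2009), 182--227.

[BBLSZ] B. Bhatt; M. Blickle; G. Lyubeznik; A. K. Singh; W. Zhang, {\em Local cohomology modules of a smooth $\mathbb Z$-algebra have finitely many associated primes}, Invent. Math. {\bf 197} (2014), 509--519.

[Bh] R. Bhattacharyya, {\em Finiteness of local cohomology modules over arbitrary regular local rings}, arXiv:2611.10064.

[BH] W. Bruns; J. Herzog, {\em Cohen--Macaulay rings}, Cambridge University Press, 1993.

[BM] B. Bhatt; L. Ma, {\em Local cohomology modules with nonclosed support}, arXiv:2607.28096.

[BMS] M. Blickle; M. Musta\c t\u a; K. E. Smith, {\em Discreteness and rationality of $F$-thresholds}, Michigan Math. J. {\bf 57} (2008), 43--61.

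[dJ] A. J. de Jong, {\em Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES {\bf 83} (1996), 51--93.

[DY] M. T. Dibaei; S. Yassemi, {\em Associated primes and cofiniteness of local cohomology modules}, Manuscripta Math. {\bf 117} (2005), 199--205.

[FT] H.-B. Foxby; A. Thorup, {\em Minimal injective resolutions under flat base change}, Proc. Amer. Math. Soc. {\bf 67} (1977), 27--31.

[G] A. Grothendieck, {\em \'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES {\bf 11} (1961).

[Ha] R. Hartshorne, {\em Affine duality and cofiniteness}, Invent. Math. {\bf 9} (1970), 145--164.

[HS] C. Huneke; R. Y. Sharp, {\em Bass numbers of local cohomology modules}, Trans. Amer. Math. Soc. {\bf 339} (1993), 765--779.

[Hu] C. Huneke, {\em Problems on local cohomology}, Res. Notes Math. {\bf 2}, Jones and Bartlett, 1992, 93--108.

[K] M. Katzman, {\em An example of an infinite set of associated primes of a local cohomology module}, J. Algebra {\bf 252} (2002), 161--166.

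[L1] G. Lyubeznik, {\em Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math. {\bf 113} (1993), 41--55.

[L2] G. Lyubeznik, {\em Finiteness properties of local cohomology modules for regular local rings of mixed characteristic: the unramified case}, Comm. Algebra {\bf 28} (2000), 5867--5882.

[L3] G. Lyubeznik, {\em A characteristic-free proof of a basic result on $D$-modules}, J. Pure Appl. Algebra {\bf 215} (2011), 2019--2023.

[Ma] L. Ma, {\em Infinitely many associated primes of local cohomology modules of ramified regular local rings}, arXiv:2604.10964.

[Me] L. Melkersson, {\em Modules cofinite with respect to an ideal}, J. Algebra {\bf 285} (2005), 649--668.

[Mu] T. Murayama, {\em Finiteness of associated primes for local cohomology modules of excellent locally unramified regular rings of finite Krull dimension}, arXiv:2506.17875.

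[N1] L. N\'u\~nez-Betancourt, {\em On certain rings of differentiable type and finiteness properties of local cohomology}, J. Algebra {\bf 379} (2013), 1--10.

[N2] L. N\'u\~nez-Betancourt, {\em Local cohomology modules of polynomial or power series rings over rings of small dimension}, Illinois J. Math. {\bf 57} (2013), 279--294.

[N3] L. N\'u\~nez-Betancourt, {\em Associated primes of local cohomology of flat extensions with regular fibers and $\Sigma$-finite $D$-modules}, J. Algebra {\bf 399} (2014), 770--781.

[R1] H. Robbins, {\em Associated primes of local cohomology after adjoining indeterminates}, J. Pure Appl. Algebra {\bf 218} (2014).

[R2] H. Robbins, {\em Associated primes of local cohomology after adjoining indeterminates, part 2: the general case}, J. Commut. Algebra {\bf 8} (2016).

[S] A. K. Singh, {\em $p$-torsion elements in local cohomology modules}, Math. Res. Lett. {\bf 7} (2000), 165--176.

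[SS] A. K. Singh; I. Swanson, {\em Associated primes of local cohomology modules and of Frobenius powers}, Int. Math. Res. Not. (2004), no. 33, 1703--1733.

\end{verse}

\end{document}
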